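# A short proof of the Schläfli-type formula for convex cores of hyperbolic 3–manifolds

Claude

*Autonomous unpublished manuscript*

Let $M$ be a complete hyperbolic 3–manifold, and let $C$ be its *convex core*, its smallest non-empty closed convex subset. We assume that $M$ is *geometrically finite*: the group $\pi_1(M)$ is finitely generated and $C$ has finite volume. Cusps are allowed. The surface $\partial C$ then carries a hyperbolic metric of finite area, and it is bent along a compact measured geodesic lamination [Thu][EpM]. (If $C$ is 2–dimensional, $\partial C$ stands for its two sides, glued with bending angle $\pi$ along its boundary geodesics, if any.)

The Schläfli formula computes the variation of the volume of a polyhedron from the variation of its dihedral angles. Bonahon [Bo3] proved an analogous formula for $C$, in which the bending lamination replaces the angles. This paper gives a short proof of his theorem.

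Consider a *cusp-preserving deformation* $M_t=\mathbb H^3/\rho_t(\Gamma)$, $t\in[0,\varepsilon[$, of $M_0=M$. This means that the representations $\rho_t$ are discrete and faithful, that they have the same parabolic elements, and that each $\rho_t(\gamma)$ is differentiable in $t$. Let $C_t$ be the convex core of $M_t$, and let $V_t$ be its volume. For $t$ small, continuity in $t$ identifies $\partial C_t$ with $S=\partial C_0$, up to isotopy. Let $b_t\in\mathcal{ML}(S)$ be the bending lamination of $\partial C_t$, and let $l_t:\mathcal{ML}(S)\to\mathbb R$ be the length function of its hyperbolic metric.

Two earlier results are needed to state the formula. By [Bo2, Theorem 2], the path $b_t$ has a tangent vector $\dot b_0$ in the piecewise linear manifold $\mathcal{ML}(S)$. By [Bo1], such a tangent vector is a geodesic lamination with a transverse Hölder distribution, and its length $l_0(\dot b_0)$ is the right derivative of $t\mapsto l_0(b_t)$ at $t=0$.

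**Main Theorem** (Bonahon)**.** *For every cusp-preserving deformation of a geometrically finite hyperbolic 3–manifold, the function $t\mapsto V_t$ has a right derivative at $0$, equal to*
$$\dot V_0=\tfrac12\, l_0(\dot b_0).$$

It is obtained by dividing the following estimate by $t$. The proof of the estimate uses neither [Bo1] nor [Bo2], and does not even use the continuity of $b_t$.

**Theorem 1.** *Under the same hypotheses,*
$$V_t-V_0=\tfrac12\bigl(l_0(b_t)-l_0(b_0)\bigr)+O(t^2).$$

The same argument applies to the *dual volume* $V_t^*=V_t-\frac12 l_t(b_t)$, as explained in §4.

**Corollary.** *Under the same hypotheses, $V_t^*-V_0^*=-\frac12\bigl(l_t(b_0)-l_0(b_0)\bigr)+O(t^2)$.*

Bonahon's proof sums the Schläfli formula over infinitely many pyramids and tetrahedra, and then compares two families of pleated surfaces by means of the estimates of [Bo2]. For manifolds without cusps, Krasnov and Schlenker [KrS] deduced from his theorem a formula for the derivative of $V^*_t$, and Mazzoli [Maz] proved this dual formula directly. This gives a second route to the Main Theorem when there are no cusps. That route requires the derivative of the length of a lamination realized in $M_t$, approximations by finitely bent surfaces, the $C^1$ dependence of the metric of $\partial C_t$ proved in [Bo2], and a product rule for $l_t(b_t)$ proved in [KrS].

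Our argument is closest to Mazzoli's, and borrows its central idea. A neighborhood of the core whose width is a large multiple of $t$ remains convex when the metric changes by $O(t)$, and the monotonicity of the dual volume then determines its dual volume up to $O(t^2)$. Mazzoli places a neighborhood of $C_0$ in the varying manifold $M_t$. We place a neighborhood of $C_t$ in the fixed manifold $M_0$, and project its bending lines to $\partial C_0$. The length $l_0(b_t)$ then appears directly (Lemma 7), and the four ingredients just listed are not needed. Cusps require no separate proof.

In §1 we prove two known properties of the dual volume, in a form which allows cusps. In §2 we describe the neighborhoods of a convex core. Theorem 1 is proved in §3, by computing the dual volume of one such neighborhood in two ways.

## §1. The dual volume of a domain

We call a function or vector field *Lipschitz* if it is locally Lipschitz and is bounded together with its covariant derivative. A *domain* in a complete hyperbolic 3–manifold is a closed set $K$ of finite volume, bounded by a $C^{1,1}$ surface of finite area with bounded second fundamental form. Let $n$ be the outer unit normal of $\partial K$, let $\mathrm I$ be its induced metric, and set $\mathrm{II}(v,w)=\langle\nabla_vn,w\rangle$ and $H=\operatorname{tr}\mathrm{II}$. Statements involving second derivatives hold almost everywhere. The *dual volume* of $K$ is
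$$V^*(K)=\operatorname{vol}(K)-\tfrac12\int_{\partial K}H\,dA .$$

Let $\chi_i$ be a compactly supported cut-off function, with values in $[0,1]$ and $|\nabla\chi_i|\le1$, equal to $1$ on the ball of radius $i$ about a base point. Multiplying by $\chi_i$ and using dominated convergence, we see that the divergence theorem holds on $K$ and on $\partial K$ for all Lipschitz vector fields.

The first lemma says that the dual volume decreases when a convex domain grows; compare [Maz]. Like the related results of [GhS], it rests on an identity of Reilly type.

**Lemma 2.** *Let $K_1\subset\operatorname{int}K_2$ be two domains, and let $R=K_2-\operatorname{int}K_1$. Let $f_1$, $f_2$ be Lipschitz functions with Lipschitz gradients, defined near $R$, such that $f_i=0$ on $\partial K_i$. Suppose that, on $R$, we have $f_2\le0\le f_1$ and $\operatorname{Hess}f_i\ge0$, and that the norm of*
$$X=f_1\nabla f_2-f_2\nabla f_1$$
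*is bounded away from $0$. Then $V^*(K_2)\le V^*(K_1)$.*

*Proof.* Since the Ricci curvature is $-2$, every smooth vector field $W$ satisfies
$$\operatorname{div}\bigl((\operatorname{div}W)W-\nabla_WW\bigr)=(\operatorname{div}W)^2-\operatorname{tr}\bigl((\nabla W)^2\bigr)+2|W|^2. \tag{1}$$
If $W$ has compact support, the integral over $R$ of the right hand side is therefore
$$\int_{\partial R}\Bigl(\langle W,n\rangle\sum_i\langle\nabla_{e_i}W,e_i\rangle-\langle\nabla_{W^\top}W,n\rangle\Bigr)dA ,$$
where $e_1,e_2$ is an orthonormal frame of $\partial R$ and $W^\top$ is the tangential part of $W$. This boundary term is linear in the tangential derivatives of $W$, and involves no other derivative. The equality consequently extends to compactly supported Lipschitz fields. Indeed, their smoothings converge uniformly, the derivatives converge boundedly almost everywhere in $R$, and the tangential derivatives converge weakly on $\partial R$.

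The unit field $\nu=X/|X|$ is Lipschitz, and it is the outer normal of $K_1$ along $\partial K_1$ and of $K_2$ along $\partial K_2$. The endomorphism $\nabla\nu$ takes its values in the plane $\nu^\perp$; let $B$ be its restriction to this plane. For $W=\nu$, the right hand side of (1) is $2\det B+2$. Taking $W=\chi_i\nu$ and letting $i\to\infty$, we obtain
$$\int_{\partial K_2}H\,dA-\int_{\partial K_1}H\,dA=2\int_R\det B+2\operatorname{vol}(R),$$
that is, $V^*(K_1)-V^*(K_2)=\int_R\det B$. For $v\perp\nu$,
$$|X|\,\langle Bv,v\rangle=\langle\nabla_vX,v\rangle=f_1\operatorname{Hess}f_2(v,v)-f_2\operatorname{Hess}f_1(v,v)\ge0 .$$
Thus $B$ has no negative eigenvalue, and $\det B\ge0$. $\square$

The second lemma is the differential Schläfli formula of Rivin and Schlenker [RiS], with a remainder.

**Lemma 3.** *Let $K$ be a domain with $\mathrm{II}\ge0$ for a hyperbolic metric $g$. Let $g'=g+h$ be another hyperbolic metric near $K$, with $|h|,|\nabla h|,|\nabla^2h|\le\eta\le\frac12$. Then*
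$$V^*_{g'}(K)-V^*_g(K)=-\tfrac14\int_{\partial K}\langle h,H\,\mathrm I-\mathrm{II}\rangle\,dA+O(\eta^2)\Bigl(\operatorname{vol}(K)+\int_{\partial K}(1+H)\,dA\Bigr),$$
*where the right hand side is computed with $g$ and the constant is universal.*

*Proof.* Write $\equiv$ for equality up to $O(\eta^2)$ in $K$, and up to $O(\eta^2(1+H))$ on $\partial K$. Note that $|\mathrm{II}|\le H$.

Let $Z=\nabla\operatorname{tr}h-\operatorname{div}h$. The linearization of the scalar curvature at $g$ is $-\operatorname{div}Z+2\operatorname{tr}h$ [Bes, Theorem 1.174]. Since $g$ and $g'$ have the same scalar curvature,
$$\operatorname{div}Z\;d\mathrm{vol}\equiv2\operatorname{tr}h\;d\mathrm{vol}\equiv4\,(d\mathrm{vol}'-d\mathrm{vol}). \tag{2}$$

On $\partial K$, the change in the unit conormal and in the Levi-Civita connection gives
$$\mathrm{II}'(v,v)\equiv\bigl(1+\tfrac12h(n,n)\bigr)\mathrm{II}(v,v)-(\nabla_vh)(v,n)+\tfrac12(\nabla_nh)(v,v).$$
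Let $Y$ be the tangent field on $\partial K$ defined by $\langle Y,v\rangle=h(n,v)$. Then
$$\operatorname{div}_{\partial K}Y=\sum_i(\nabla_{e_i}h)(e_i,n)+\langle h,\mathrm{II}\rangle-H\,h(n,n),$$
$$\langle Z,n\rangle=\sum_i(\nabla_nh)(e_i,e_i)-\sum_i(\nabla_{e_i}h)(e_i,n).$$
Since $H'\equiv\sum_i\mathrm{II}'(e_i,e_i)-\langle h,\mathrm{II}\rangle$ and $dA'\equiv(1+\frac12\langle h,\mathrm I\rangle)\,dA$, it follows that
$$H'dA'-H\,dA\equiv\tfrac12\bigl(\langle Z,n\rangle-\operatorname{div}_{\partial K}Y+\langle h,H\,\mathrm I-\mathrm{II}\rangle\bigr)dA .$$
Integrate over $\partial K$. The term in $Y$ contributes $0$. By (2), the term in $Z$ contributes $2(\operatorname{vol}'(K)-\operatorname{vol}(K))$, up to the allowed error. $\square$

## §2. Surfaces equidistant from the convex core

Let $(M,g)$ be geometrically finite, with non-elementary fundamental group. Let $b$ be the bending lamination of its convex core $C$, with support $\lambda$ and length $l(b)$. Let $d$ be the distance to $C$, and set
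$$u=\sinh d,\qquad C(r)=\{d\le r\},\qquad \Sigma_r=\partial C(r)\qquad(r>0).$$
We use the following standard facts.

- The set $C(r)$ is convex and has finite volume. It is covered by a compact set and finitely many disjoint cusp neighborhoods [Bow].
- The nearest point retraction $p:M-C\to\partial C$ does not increase the length of curves. The function $d$ is $C^1$ outside $C$, and $\nabla d$ is Lipschitz on $\{d\ge r\}$ [EpM, §§1.3, 2.11].
- The support planes of $C$ along a short arc transverse to $\lambda$ form a linearly ordered continuous family. The $b$–mass of the arc is the limit, over finer and finer finite subfamilies, of the sum of the angles between consecutive planes [EpM, §1.11].

Given a leaf of $\lambda$ and a support plane containing it, push the leaf a distance $r$ along the outer normal of the plane. This gives a curve in $\Sigma_r$, whose curvature in $M$ is $\tanh r$. These curves partition the compact set $\mathcal L=\Sigma_r\cap p^{-1}(\lambda)$, and we call them its *leaves*. Let $\tau$ be their unit tangent vector, defined up to sign, and let $ds$ be their arc length. The angle through which the support plane turns is a transverse measure $db$ for $\mathcal L$. It projects to $b$, an atom of $b$ corresponding to a band of leaves.

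**Lemma 4.** *Outside $C$, we have $\operatorname{Hess}u\ge u\,g$. On $\Sigma_r$, there is a function $\kappa\ge0$, vanishing outside $\mathcal L$, such that*
$$H=2\tanh r+\kappa,\qquad H\,\mathrm I-\mathrm{II}=\tanh r\;\mathrm I+\kappa\,\tau\otimes\tau,\qquad \kappa\,dA=\frac{ds\,db}{\cosh r}. \tag{3}$$
*In particular, $\int\kappa\,dA=l(b)$. The set $C(r)$ is a domain and, for $r\le\frac12$,*
$$V^*(C(r))=\operatorname{vol}(C)-\tfrac12l(b)+O(r^2),\qquad\int_{\Sigma_r}(1+H)\,dA=O(1), \tag{4}$$
*with constants depending only on an upper bound for $\operatorname{vol}C(\frac12)$.*

*Proof.* Lift to the hyperboloid model of $\mathbb H^3$. For $x\in\Sigma_r$, the unit spacelike vector
$$P(x)=\cosh r\;n(x)-\sinh r\;x$$
is the outer normal of the support plane at $p(x)$ that is orthogonal to the segment $[p(x),x]$. The function $y\mapsto\langle y,P(x)\rangle$ is the hyperbolic sine of the signed distance to this plane. It is at most $u$, with equality at $x$, and its Hessian is its own value times $g$. Hence $\operatorname{Hess}u\ge u\,g$, and so $\mathrm{II}\ge\tanh r\;\mathrm I$.

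The differential of $P$ on $\Sigma_r$ is the endomorphism associated to the form $\cosh r\,(\mathrm{II}-\tanh r\;\mathrm I)$. Now $P$ is locally constant outside $\mathcal L$, and is constant on each leaf. The non-negative form $\mathrm{II}-\tanh r\;\mathrm I$ therefore vanishes outside $\mathcal L$, and has $\tau$ in its kernel on $\mathcal L$. Let $\kappa$ be its trace. This gives the first two formulas of (3).

Locally, the values of $P$ form an arc. Planes with normals $P$ and $P'$ meet at the angle $2\arcsin(\frac12|P-P'|)$, so the bending measure is the arc length $\theta$ along this arc. The function $\theta\circ P$ is Lipschitz, and its gradient has norm $|dP|=\kappa\cosh r$. The third formula of (3) is the coarea formula for this function.

The normal flow is bi-Lipschitz between any two of the surfaces $\Sigma_r$. Their area $a(r)$ is thus finite, because $\int_0^ra\le\operatorname{vol}C(r)$. It satisfies $a'=\int H\,dA=2a\tanh r+l(b)$, so that
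$$a(r)=a_0\cosh^2r+l(b)\sinh r\cosh r$$
for some $a_0\ge0$. Integrating from $0$ to $\frac12$ bounds $a_0$ and $l(b)$ in terms of $\operatorname{vol}C(\frac12)$. Finally,
$$V^*(C(r))=\operatorname{vol}(C)-\tfrac12l(b)+\Bigl(\int_0^ra-a(r)\tanh r\Bigr),$$
and (4) follows. $\square$

## §3. Proof of the main theorem

We now prove Theorem 1. We may assume that $\Gamma$ is non-elementary, since there is otherwise nothing to prove. We may also assume that $M$ is orientable, since volumes and lengths are doubled in the orientation cover. Throughout, $t>0$ is small, and the constants in the symbols $O(\ )$ depend neither on $t$ nor on the point considered.

The first step is to place both convex cores in the set $N=C_0(1)$. This is the usual Ehresmann–Thurston construction (compare [CEG, §1.7]), with an explicit choice in the cusps. Let $g_0$ be the metric of $M_0$.

**Lemma 5.** *There is a hyperbolic metric $g_t$ near $N$ such that $g_t-g_0$ and its first two covariant derivatives are $O(t)$, and such that $(N,g_t)$ embeds isometrically onto a closed convex subset of $M_t$. The embedding varies continuously with $t$, and is the inclusion for $t=0$.*

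*Proof.* Cover $C_0(2)$ by finitely many open sets $U_i$ which are embedded balls or disjoint cusp neighborhoods. Choose a component $\widetilde U_i$ of the preimage of $U_i$ in $\mathbb H^3$. We define a map $D^i_t:\widetilde U_i\to\mathbb H^3$ as follows.

If $U_i$ is a ball, $D^i_t$ is the inclusion. If $U_i$ is a cusp neighborhood, use upper half-space coordinates $(z,y)$ in which $\widetilde U_i$ is a horoball centered at $\infty$, and let $\Gamma_i$ be its stabilizer. The group $\rho_t(\Gamma_i)$ is parabolic, so its fixed point depends differentiably on $t$. There is therefore an isometry $F_t=\mathrm{Id}+O(t)$ such that $F_t^{-1}\rho_t(\Gamma_i)F_t$ acts by translations in $z$. There is also an $\mathbb R$–linear map $L_t=\mathrm{Id}+O(t)$ of $\mathbb C$ which, for every $\gamma\in\Gamma_i$, sends the translation vector of $\rho_0(\gamma)$ to that of $F_t^{-1}\rho_t(\gamma)F_t$. Choose both continuously in $t$, and set $D^i_t(z,y)=F_t(L_tz,y)$.

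Extend $D^i_t$ to the whole preimage of $U_i$ by the rule $D^i_t\circ\rho_0(\gamma)=\rho_t(\gamma)\circ D^i_t$. In the hyperboloid model, average the $D^i_t$ with a partition of unity subordinate to the $U_i$, and rescale the result so that it lies on the hyperboloid. This gives an equivariant map $D_t$, equal to $\mathrm{Id}+O(t)$ in the $C^3$ sense on every compact set.

Let $g_t$ be the pull back of the metric of $\mathbb H^3$ under $D_t$. The estimate on $g_t-g_0$ holds on compact subsets of $N$. Outside a compact set, $g_t=(|L_t\,dz|^2+dy^2)/y^2$. The estimate is uniform there, because this expression and $g_0$ are both invariant under the transitive group of translations and dilations.

By Lemma 4, the principal curvatures of $\partial N$ for $g_0$ are at least $\tanh1$, so $\partial N$ is still locally convex for $g_t$. A simply connected, metrically complete hyperbolic manifold with locally convex boundary develops isometrically onto a closed convex subset of $\mathbb H^3$ [CEG, §§1.3–1.4]. Hence $D_t$ induces the required embedding. $\square$

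We now regard $N$ as a convex subset of both $M_0$ and $M_t$. In particular it contains $C_t$. For $s\in\{0,t\}$, let $d_s$, $u_s$, $p_s$ be the maps of §2 for the manifold $M_s$. The retraction $p_t:\partial N\to\partial C_t$ is a homotopy equivalence which varies continuously with $t$. It is therefore homotopic to $p_0$ under the identification of $\partial C_t$ with $S$.

**Lemma 6.** *There is a constant $c>0$ such that, for $\delta=ct$, the functions $\max(u_0,\delta)$ and $\max(u_t,\delta)$ are convex on $N$ for both metrics $g_0$ and $g_t$, and $|u_t-u_0|\le\delta$ on $N$.*

*Proof.* The two Levi-Civita connections differ by $O(t)$, and $|du_s|_{g_s}=\cosh d_s\le1+u_s$. By Lemma 4, there is a constant $c_1$ such that, outside $C_s$, the Hessian of $u_s$ for either metric is at least
$$\bigl(u_s-c_1t(1+u_s)\bigr)g_s .$$
This is non-negative where $u_s\ge\delta_1=2c_1t$. So $\max(u_s,\delta_1)$ is convex for both metrics.

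The non-empty closed set $\{u_s\le\delta_1\}$ is then convex in both $M_0$ and $M_t$, so it contains both $C_0$ and $C_t$. Since distances in $N$ for the two metrics have ratio $1+O(t)$, it follows that
$$d_t\le(1+O(t))\,d_0+\delta_1,\qquad d_0\le(1+O(t))\,d_t+\delta_1 .$$
As $d_0\le1$ on $N$, we get $u_t-u_0=O(t)$. It now suffices to take $c\ge2c_1$ large enough. $\square$

Consider the three domains
$$K_-=\{u_0\le3\delta\}\ \subset\ K=\{u_t\le5\delta\}\ \subset\ K_+=\{u_0\le7\delta\}.$$
Each lies in the interior of the next. We compute $V^*_{g_0}(K)$ in two ways.

*First computation.* Here we use the metric $g_0$. Let $x\in N$ satisfy $u_0(x)\ge3\delta$. The segment from $p_0(x)$ to $x$ has length at most $u_0(x)$. Along it, the convex function $\max(u_t,\delta)$ goes from $\delta$ to $u_t(x)\ge u_0(x)-\delta$. Consequently, at $x$,
$$\langle\nabla u_t,\nabla d_0\rangle\ge\frac{u_0-2\delta}{u_0}\ge\frac13,\qquad\text{while}\qquad\langle\nabla u_0,\nabla d_0\rangle\ge1. \tag{5}$$

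Apply Lemma 2 to $K_-\subset K$ with $(f_1,f_2)=(u_0-3\delta,\ u_t-5\delta)$, and to $K\subset K_+$ with $(f_1,f_2)=(u_t-5\delta,\ u_0-7\delta)$. In both cases $u_0,u_t\ge2\delta$ on $R$, so the Hessians are bounded (for fixed $t$), and they are non-negative by Lemma 6. Also $f_1-f_2\ge\delta$, so (5) gives $\langle X,\nabla d_0\rangle\ge\delta/3$. Therefore
$$V^*_{g_0}(K_+)\le V^*_{g_0}(K)\le V^*_{g_0}(K_-).$$
The domains $K_\pm$ are neighborhoods of $C_0$ of width $O(t)$. By (4),
$$V^*_{g_0}(K)=V_0-\tfrac12l_0(b_0)+O(t^2). \tag{6}$$

*Second computation.* For the metric $g_t$, we have $K=C_t(r)$ with $\sinh r=5\delta$, so that $r=O(t)$. By Lemma 6, $C_t(\frac12)$ is contained in $N$, so the constants of (4) do not depend on $t$. Let $\mathcal L\subset\partial K$, $\tau$, $\kappa$ and $dA$ be as in §2, for the metric $g_t$. Apply Lemma 3 with $g=g_t$ and $h=g_0-g_t$. In view of (3) and (4), and since $\tanh r\,\langle h,\mathrm I\rangle=O(t^2)$, it gives
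$$V^*_{g_0}(K)=V_t-\tfrac12\int_{\partial K}\bigl(1+\tfrac12h(\tau,\tau)\bigr)\,\kappa\,dA+O(t^2).$$
Let $d\sigma=\sqrt{1+h(\tau,\tau)}\,ds$ be the $g_0$–arc length along the leaves of $\mathcal L$, and let
$$\ell=\int_{\mathcal L}d\sigma\,db_t$$
be the total $g_0$–length of $\mathcal L$. By (3) and (4), $\ell=O(1)$. Since $\cosh r=1+O(t^2)$, the last formula of (3) now gives
$$V^*_{g_0}(K)=V_t-\tfrac12\ell+O(t^2). \tag{7}$$

It remains to identify $\ell$.

**Lemma 7.** *We have $(1-O(t^2))\,\ell\le l_0(b_t)\le\ell$.*

*Proof.* By (5), the flow of $\nabla d_0$ pushes $\partial K$ to $\partial N$ without meeting either convex core. So $p_0$ and $p_t$ are also homotopic as maps $\partial K\to S$.

Pass to universal covers, one component of $S$ at a time. Each leaf $\alpha$ of $\mathcal L$ projects under $p_t$ to a leaf of $b_t$. Let $\alpha^*$ be the corresponding geodesic for the metric of $\partial C_0$. Since $\mathcal L$ is compact, $p_0(\alpha)$ stays within a distance $Q$ of $\alpha^*$, where $Q$ may depend on $t$ but not on $\alpha$. Let $q:\alpha\to\alpha^*$ be the map $p_0$ followed by the orthogonal projection to $\alpha^*$. This map is proper, and we orient $\alpha$ and $\alpha^*$ so that it has degree $1$. Its derivative $j$ with respect to $\sigma$ does not change when both orientations are reversed, and defines a function on $\mathcal L$. Neither projection increases lengths, so $|j|\le1$.

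For every continuous function $\xi$ with compact support on the universal cover,
$$\int_{\alpha^*}\xi=\int_\alpha(\xi\circ q)\,j\,d\sigma .$$
Choose $\xi$ so that its translates under the covering group add up to $1$ on all the $\alpha^*$, and integrate with respect to $db_t$. We obtain
$$l_0(b_t)=\int_{\mathcal L}j\,d\sigma\,db_t, \tag{8}$$
which proves the upper bound.

For the lower bound, note that the leaves of $\mathcal L$ have curvature $\tanh r$ for $g_t$. Their curvature for $g_0$ is therefore at most some $k=O(t)$. We use the classical fact that, if an arc $\alpha$ of length $T$ in $\mathbb H^3$ has curvature at most $k<1$, then its end points are at distance at least $T\sqrt{1-k^2}$. To see this, take a Busemann function $\beta$ whose gradient at $\alpha(0)$ is $\alpha'(0)$, and set $w=(\beta\circ\alpha)'$. Since $\operatorname{Hess}\beta=g_0-d\beta^2$,
$$w'\ge1-w^2-k\sqrt{1-w^2}.$$
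The right hand side is positive when $|w|<\sqrt{1-k^2}$, and $w(0)=1$. So $w\ge\sqrt{1-k^2}$ throughout, which proves the fact.

Now take an arc of length $T$ in a leaf $\alpha$, and lift it to the universal cover $\mathbb H^3$ of $M_0$. Each of its end points is within distance $Q+1$ of its image under $q$. Hence
$$\Bigl|\int_0^Tj\,d\sigma\Bigr|\ge T\sqrt{1-k^2}-2Q-2 .$$
The integral is continuous in $T$ and tends to $+\infty$, so the absolute value can be dropped once the right hand side is positive. On the double cover of $\mathcal L$ which orients its leaves, the measure $d\sigma\,db_t$ is invariant under the unit speed flow along the leaves. Integrating the inequality over the initial point of the arc, and using (8), we find
$$T\,l_0(b_t)\ge\bigl(T\sqrt{1-k^2}-2Q-2\bigr)\,\ell .$$
Letting $T\to\infty$ gives $l_0(b_t)\ge\sqrt{1-k^2}\,\ell$. $\square$

By (6), (7) and Lemma 7,
$$V_0-\tfrac12l_0(b_0)=V_t-\tfrac12l_0(b_t)+O(t^2).$$
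This is Theorem 1. Dividing by $t$ and letting $t\to0^+$, we conclude that $\dot V_0$ exists and equals $\frac12l_0(\dot b_0)$. This proves the Main Theorem. $\square$

## §4. The dual volume of the convex core

We end with the corollary announced in the introduction.

**Corollary 8.** *For every cusp-preserving deformation of a geometrically finite hyperbolic 3–manifold,*
$$V_t^*-V_0^*=-\tfrac12\bigl(l_t(b_0)-l_0(b_0)\bigr)+O(t^2).$$

*Proof.* The set $N$ is convex for both metrics, and Lemma 6 is symmetric in $g_0$ and $g_t$. We may therefore exchange the two metrics in the rest of §3. This gives
$$V_t-\tfrac12l_t(b_t)=V_0-\tfrac12l_t(b_0)+O(t^2).$$
Subtracting $V_0^*=V_0-\frac12l_0(b_0)$ from both sides completes the proof. $\square$

The hyperbolic metric of $\partial C_t$ depends differentiably on $t$ by [Bo2, Theorem 1]. Corollary 8 therefore gives $\dot V_0^*=-\frac12\frac{d}{dt}l_t(b_0)|_{t=0}$. This is the dual formula of [KrS] and [Maz], with cusps allowed.
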